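# The Giant-Basin Transition in Random Scale-Free Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steepest ascent in degree splits a network into basins of attraction. Carmi, Krapivsky and ben-Avraham argued that random scale-free networks acquire a giant basin when the degree exponent $\gamma$ drops below 3. We prove this and determine the behavior at and around the transition. The transition is of infinite order: the giant basin holds a fraction $\exp[-(c+o(1))/(3-\gamma)]$ of the nodes, with an explicit $c$. At $\gamma=3$ the largest basin has $N^{\delta+o(1)}$ nodes, where $\delta$ is nonuniversal and lies strictly between $1/2$ and $1$. For every $\gamma>3$ it is asymptotically a constant multiple of the maximal degree. We also obtain the exact limiting distribution of basin sizes. Its tail is a power law for $\gamma\ge3$ and a stretched exponential for $\gamma<3$.

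## I. Introduction

A simple way to look for a hub in a network is to step to the best-connected neighbor, and to repeat while the degree grows. The walk stops at a local maximum of the degree, or *peak*, and the nodes that lead to the same peak form its *basin of attraction*. The steps make up a gradient network [1] whose scalar field is the degree. Walks of this kind arise in local search [2] and in the study of energy landscapes [3].

Carmi, Krapivsky and ben-Avraham (CKB) [4] introduced this partition and studied it in random networks with degree distribution $\mathcal P(k)\propto k^{-\gamma}$. Their simulations showed a giant basin for $\gamma\lesssim2.8$, and they gave heuristic arguments for a threshold at $\gamma=3$. They derived the size of the largest basin only for $\gamma>\gamma^*$, where the network has no giant component, and asked whether $\gamma^*$ marks a second transition. They left the distribution of basin sizes open. Earlier, Blondel *et al.* [5] had shown that the probability for a high-degree node to be a peak tends to $0$, to a constant, or to $1$ for $\gamma<3$, $\gamma=3$ and $\gamma>3$, respectively. We know of no later work that settles the questions of Ref. [4].

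Our aim is to determine the size of the largest basin and the distribution of basin sizes for all $\gamma>2$, including the critical region. We state the results in Sec. III and prove them in Sec. IV. The technical estimates are collected in two appendices.

## II. Definitions

Fix a minimal degree $m\ge1$. The $N$ nodes have independent degrees $d_v$ with distribution

$$\mathcal P(k)=\frac{k^{-\gamma}}{\zeta(\gamma,m)},\qquad \zeta(\gamma,m)=\sum_{k\ge m}k^{-\gamma},\qquad k\ge m,\quad\gamma>2 .$$

The half-edges are paired uniformly at random (the configuration model), and loops and multiple links are kept. If the degree sum is odd, we add a dummy half-edge, regarded as having degree 0. The maximal degree $K$ is below $N$ with high probability (w.h.p.), so the cutoff $k\le N$ of Ref. [4] makes no difference.

A node with no neighbor of strictly higher degree is a peak. Any other node steps along the first of its numbered half-edges that leads to a neighbor of highest degree. This is the rule of Ref. [4], with ties broken uniformly at random. Repeating the step gives the *ascent* from a node.

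Let $T_v$ be the number of nodes whose ascent visits $v$, including $v$ itself, and let $\chi_v$ be the indicator that $v$ is a peak. The largest basin has size $S=\max_vT_v$, and the second largest has size $S_2$. We write

$$q_k=\frac{k\mathcal P(k)}{\langle k\rangle},\qquad f_k=\sum_{j\le k}q_j,\qquad \bar f_k=1-f_k,\qquad \epsilon=3-\gamma .$$

The letters $c,C$ denote positive constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

## III. Topology of the basins

The critical behavior is governed by one function. For $b>0$, let $\theta(b)$ be the root of

$$b\int_0^1u^{\theta-1}e^{-bu}\,du=1 .\tag{1}$$

The left side decreases from $\infty$ to $1-e^{-b}$ as $\theta$ goes from 0 to 1. Hence the root is unique, smooth in $b$, and lies in $(0,1)$. The substitution $t=bu$ shows that it increases with $b$. The bounds $e^{-bu}\le1$ and $u^{\theta-1}\ge1+(1-\theta)\ln(1/u)$ give $\theta(b)\le b$, and $1-\theta(b)=O(e^{-b})$ for large $b$. Put

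$$a=1/\zeta(2,m).$$

**Theorem 1 (largest basin).** *The following limits hold in probability as $N\to\infty$.*

*(i) For $2<\gamma<3$, $S/N\to G\in(0,1)$. W.h.p. the peak of this basin is the node of maximal degree. Moreover, $\ln S_2/\ln\ln N\to(\gamma-1)/(3-\gamma)$.*

*(ii) If $\gamma=\gamma_N$ satisfies $(3-\gamma)\ln N\to\lambda\in\mathbb R$, then*

$$\frac{\ln S}{\ln N}\to\delta(\lambda)=\frac12+\int_0^{1/2}\theta(ae^{\lambda x})\,dx .\tag{2}$$

*In particular, at $\gamma=3$ the exponent is $\delta=[1+\theta(a)]/2$.*

*(iii) For $\gamma>3$, $S/K\to\mu_\infty\in[1,\infty)$.*

The constants $G$ and $\mu_\infty$ are given by Eqs. (10) and (12) below. Since $K$ is of order $N^{1/(\gamma-1)}$, part (iii) shows that the scaling of $S$ does not change at $\gamma^*$.

The function $\delta(\lambda)$ rises continuously from $1/2$ to $1$, and its value at $\gamma=3$ depends on $m$. In series form, Eq. (1) reads $\sum_{i\ge0}(-1)^ib^{i+1}/[i!\,(i+\theta)]=1$. This gives $\delta\approx0.75$ for $m=1$ and $\delta\approx0.92$ for $m=2$.

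**Theorem 2 (order of the transition).** *There is an essential singularity on each side of $\gamma=3$:*

$$\lim_{\gamma\uparrow3}(3-\gamma)\ln G=-\int_a^\infty\frac{1-\theta(b)}{b}\,db,\qquad \lim_{\gamma\downarrow3}(\gamma-3)\ln\mu_\infty=\int_0^a\frac{\theta(b)}{b}\,db .\tag{3}$$

*Both integrals are finite and positive.*

**Theorem 3 (basin sizes).** *For fixed $\gamma>2$, the number of basins of size $s$, divided by $N$, converges in probability to the quantity $R(s)$ given by Eqs. (5)–(7). As $s\to\infty$, the tail $\bar R(s)=\sum_{s'\ge s}R(s')$ obeys*

$$\begin{aligned}
&\bar R(s)=(1+o(1))\,\frac{(s/\mu_\infty)^{1-\gamma}}{(\gamma-1)\,\zeta(\gamma,m)}, &&\gamma>3,\\
&\bar R(s)\asymp s^{-2/[1+\theta(a)]}, &&\gamma=3,\\
&\bar R(s)=\exp\!\big[-s^{(3-\gamma)/(\gamma-1)+o(1)}\big], &&2<\gamma<3 .
\end{aligned}\tag{4}$$

Read from the cumulative distribution, the basin exponent of CKB is therefore $\alpha=\gamma-1$ for $\gamma>3$. It jumps to $2/[1+\theta(a)]<2$ at $\gamma=3$. For $\gamma<3$, the power law that CKB inferred from finite networks is not the asymptotic tail.

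## IV. Theory

### A. Exact solution on the branching tree

Consider the tree whose root has degree distribution $\mathcal P$ and whose other nodes have independent degrees with distribution $q$. Each node is joined to its parent by a uniformly chosen half-edge. We write $\mathrm E_k$ and $\Pr_k$ when the root has degree $k$, and $T,\chi$ for the variables of the root. We use generating functions, as is standard for component sizes [6], but we need one for each degree.

Let $\xi_k$ be the number of nodes whose ascent enters a root of degree $k$ through a given link. Then $T$ is 1 plus the sum of $k$ independent copies of $\xi_k$. Degrees increase along an ascent, so $\xi_k$ is bounded, and $h_k(z)=\mathrm E z^{\xi_k}-1$ is a polynomial.

A link with $\xi_k>0$ leads to a degree below $k$. Hence, for $l\ge k-1$, the expectation of $z^{\xi_k}$ restricted to the event that the link leads to degree at most $l$ equals $f_l+h_k(z)$.

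Suppose the link ends at half-edge $i$ of a node of degree $j<k$. That node steps to the root exactly when its first $i-1$ half-edges lead to degrees at most $k-1$, and its last $j-i$ half-edges lead to degrees at most $k$. To average over $i$, define

$$w_{jk}(x)=\frac1j\sum_{i=1}^j(f_{k-1}+x)^{i-1}(f_k+x)^{j-i}=\frac{(f_k+x)^j-(f_{k-1}+x)^j}{jq_k}.\tag{5}$$

Then $h_m=0$ and

$$h_k(z)=\sum_{j=m}^{k-1}q_j\big[z\,w_{jk}(h_j(z))-w_{jk}(0)\big].\tag{6}$$

The root is a peak when all its links lead to degrees at most $k$. Thus $\mathrm E_k[z^T\chi]=z[f_k+h_k(z)]^k$, and $R(s)=\Pr(T=s,\chi=1)$ satisfies

$$\sum_sR(s)z^s=z\sum_k\mathcal P(k)\,[f_k+h_k(z)]^k .\tag{7}$$

At $z=1$ this reduces to the density of basins found in Ref. [4].

Let $\mu_k=\mathrm E\xi_k$ and $\nu_k=\mathrm E\xi_k^2$. Differentiating Eq. (6) at $z=1$ gives

$$\mu_k=\sum_{j<k}\big[q_jw_{jk}(0)+M_{jk}\mu_j\big],\qquad \nu_k\le\sum_{j<k}\big[q_j(1+j\mu_j)^2+M_{jk}\nu_j\big].\tag{8}$$

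Here $M_{jk}=q_jw'_{jk}(0)$ lies between $q_j(j-1)f_{k-1}^{j-2}$ and $q_j(j-1)f_k^{j-2}$. We have $\mu_m=0$, and $\mu_k>0$ for $k>m$.

Next, follow the ascent from the root. Each later node of degree $j$ has $j-1$ unexplored neighbors. The probability $\pi_k$ of visiting a node of degree $k$ after the start therefore obeys

$$\pi_k=\sum_{j<k}\big[\mathcal P(j)(f_k^j-f_{k-1}^j)+\pi_j(f_k^{j-1}-f_{k-1}^{j-1})\big].$$

Multiplying the first relation in (8) by $k\mathcal P(k)$ gives the same recursion, so $\pi_k=k\mathcal P(k)\mu_k$. The probability that the ascent reaches a degree of at least $l$ is then

$$U(l)=\sum_{k\ge l}\mathcal P(k)+\sum_{j<l}\big[\mathcal P(j)(1-f_{l-1}^j)+\pi_j(1-f_{l-1}^{j-1})\big].\tag{9}$$

The probability that it never stops is

$$G=1-\sum_k\mathcal P(k)f_k^{k-1}(f_k+k\mu_k)=1-\sum_ssR(s).\tag{10}$$

Clearly $G<1$. For $\gamma<3$, an ascent at degree $k\ge2$ more than doubles its degree in the next step with probability at least $1-f_{2k}^{k-1}\ge1-e^{-ck^\epsilon}$. Therefore, for $l>m$,

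$$U(l)\ge G\ge U(l)\prod_{i\ge0}\big(1-e^{-c(2^il)^\epsilon}\big)>0,\tag{11}$$

where $c$ is uniform for $0<\epsilon\le1/2$.

The next three lemmas describe the solution of these recursions. They are proved in Appendix A.

**Lemma 1.** *Let $\gamma>3$. Then*

$$\mu_k\to\mu_\infty=\sum_jq_j[1+(j-1)\mu_j]<\infty .\tag{12}$$

*Also $\mathrm E_k(T/k-\mu_\infty)^2\to0$, and $\mathrm E_kT^p\le C_pk^p$ for every $p\ge1$.*

**Lemma 2.** *Define*

$$V(k)=\exp\int_0^{\ln k}\theta(ae^{\epsilon x})\,dx .$$

*Fix $\tau>0$. Uniformly for sufficiently small $|\epsilon|$, and for $k>m$ with $|\epsilon|\ln k\le\tau$,*

$$\mu_k\asymp V(k),\qquad \mathrm E_kT^2\le Ck^2V(k)^2,\qquad U(k)\asymp V(k)/k .$$

*The constants depend only on $\tau$ and $m$.*

This lemma is where Eq. (1) enters. At $\gamma=3$ we have $M_{jk}\approx(a/j)e^{-aj/k}$, and this kernel reproduces $k^\theta$ precisely when $\theta=\theta(a)$. In the range of the lemma, with $\theta_0=\theta(ae^{-\tau})$,

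$$j/k\le V(j)/V(k)\le(j/k)^{\theta_0}\qquad(j\le k).\tag{13}$$

**Lemma 3.** *Let $2<\gamma<3$ and $\eta>0$. There is $c\in(0,1]$ such that, for all $k>m$, $\mu_k\ge ck^{\gamma-2-\eta}$, and*

$$f_j+h_j(e^t)\le1\quad\text{for all } j\le k,\qquad t=ck^{4-2\gamma-\eta}.$$

### B. Basin sizes

We prove Theorem 3. For independent degrees with finite mean, the empirical distribution of neighborhoods of any fixed radius converges in probability to that of the tree above [7, Ch. 4]. Whether a node is the peak of a basin of size $s$ depends only on its neighborhood of radius $s+2$ and on the independent tie-breaks inside it. This gives the convergence to $R(s)$.

For the tails, write $\bar R(s)=\sum_k\mathcal P(k)\Pr_k(T\chi\ge s)$. We have $\mathrm E_k[T\chi]\ge f_k^kk\mu_k$ and $\mathrm E_k\chi=f_k^k$. The Cauchy–Schwarz inequality therefore gives

$$\Pr\nolimits_k(T\chi\ge s)\ge\frac{(f_k^kk\mu_k/2)^2}{\mathrm E_k[T^2\chi]}\qquad\text{if }k\mu_k\ge2s.\tag{14}$$

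*Case $\gamma>3$.* Take $p>\gamma-1$. By Lemma 1 and Markov's inequality, degrees $k\le\eta s$ contribute at most $C\eta^{p+1-\gamma}s^{1-\gamma}$. For larger degrees, $f_k^k\to1$ and $T/k\to\mu_\infty$ in probability. Letting $s\to\infty$ and then $\eta\to0$ gives $\bar R(s)=(1+o(1))\sum_{k\ge s/\mu_\infty}\mathcal P(k)$.

*Case $\gamma=3$.* Write $\theta=\theta(a)$ and $k_s=s^{1/(1+\theta)}$. Lemma 2 gives $\Pr_k(T\ge s)\le\min\{1,Ck^{2+2\theta}/s^2\}$, so $\bar R(s)\le Ck_s^{-2}$. Since $f_k^k\to e^{-a}$, the right side of (14) is bounded below for all $k\ge Ck_s$. Hence $\bar R(s)\ge ck_s^{-2}$.

*Case $\gamma<3$.* Here $-\ln f_k^k\asymp k^{3-\gamma}$. With $t$ as in Lemma 3, $\mathrm E_j[e^{tT}\chi]\le e$ for all $j\le k$. Thus

$$\bar R(s)\le e^{1-ts}+e^{-ck^{3-\gamma}} .$$

Choosing $k=\lceil s^{1/(\gamma-1)}\rceil$ gives the upper bound in (4), because $\eta$ is arbitrary.

For the lower bound, take $k=\lceil Cs^{1/(\gamma-1-\eta)}\rceil$, so that $k\mu_k\ge2s$. Since $\mathrm E_k[T^2\chi]\le2e/t^2$, Eq. (14) yields $\bar R(s)\ge e^{-Ck^{3-\gamma}}$. ∎

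### C. Order of the transition

We prove Theorem 2. Fix a large $\tau$ and put $l=\lfloor e^{\tau/|\epsilon|}\rfloor$.

Let $\epsilon\downarrow0$. Lemma 2 gives

$$\epsilon\ln U(l)\to-\int_a^{ae^\tau}[1-\theta(b)]\,\frac{db}{b}.$$

We have $(2^il)^\epsilon\ge\frac12e^\tau(1+i\epsilon\ln2)$. Summing a geometric series shows that the logarithm of the product in (11) is at least $-C\epsilon^{-1}\exp(-ce^\tau)$, with $c,C$ independent of $\tau$. Letting $\tau\to\infty$ gives the first limit in (3).

Now let $\epsilon\uparrow0$, and set $A_k=1+\sum_{j<k}jq_j\mu_j$. By Eq. (8), $\mu_k\le A_k$, and so $A_{k+1}\le(1+kq_k)A_k$. Comparing (8) with (12) gives

$$\mu_l\le\mu_\infty\le A_\infty\le A_l\exp\sum_{k\ge l}kq_k .$$

By Lemma 2 and Eq. (13), $\mu_l\asymp A_l\asymp V(l)$. Finally,

$$|\epsilon|\ln V(l)\to\int_{ae^{-\tau}}^a\theta(b)\,\frac{db}{b},\qquad |\epsilon|\sum_{k\ge l}kq_k\to ae^{-\tau}.$$

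Letting $\tau\to\infty$ gives the second limit. ∎

### D. The largest basin

The largest basin is not a local quantity, so we need a sharper comparison between the network and the tree. Put $n=\lceil e^{\sqrt{\ln N}}\rceil=N^{o(1)}$. We use two settings.

- **Setting I.** Either $\gamma>3$ is fixed or $\epsilon\ln N\to\lambda$. The cutoff $l$ is at most $N^{1/2-\eta}$ for some fixed $\eta>0$. Here $X_v$ counts the nodes whose ascent reaches $v$ within $n$ steps, and $X=T$ on the tree.
- **Setting II.** The exponent $\gamma\in(2,3)$ is fixed, and $l$ is at most a power of $\ln N$. Here $X_v=T_v\chi_v$, and $X=T\chi$ on the tree.

**Lemma 4.** *There is an event $\mathcal E$ of probability tending to 1 for which $\mathrm E'[\,\cdot\,]=\mathrm E[\,\cdot\,1_{\mathcal E}]$ has the following properties.*

*(a) Uniformly in $k\le l$ and integers $1\le p\le n$,*

$$\mathrm E'\sum_{v:\,d_v=k}X_v^p\le(1+o(1))\,N\mathcal P(k)\,\mathrm E_kX^p ,$$

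*with asymptotic equality for $p=1$. The same bound holds with $\chi_v$ and $\chi$ in place of $X_v^p$ and $X^p$.*

*(b) If $I$ is a set of degrees not exceeding $l$, and $Z=\sum_{d_v\in I}X_v$, then*

$$\mathrm E'Z^2\le(1+o(1))(\mathrm E'Z)^2+(n+1)^2\,\mathrm E'\sum_{d_v\le l}X_v^2 .$$

*(c) In Setting I, w.h.p. every ascent has fewer than $n$ steps, so that $X_v=T_v$ for all $v$. The number $Y$ of nodes whose ascent reaches a degree of at least $l$ within $n$ steps satisfies $\mathrm E'Y\le(1+o(1))NU(l)$.*

The proof is in Appendix B. We now prove Theorem 1.

#### 1. The giant basin, $\gamma<3$

Fix a small $\eta>0$. W.h.p. $K\ge k_0=N^{1/(\gamma-1)-\eta}$. The maximal degree is attained by a single node w.h.p., because $N^2\sum_{k\ge k_0}\mathcal P(k)^2\to0$. We first show that w.h.p. every other peak has degree at most $k^*=(\ln N)^{2/(3-\gamma)}$.

Condition on the degrees. Let $L$ be the number of half-edges, which is w.h.p. at most $2\langle k\rangle N$. Let $H$ be the number of half-edges at nodes of degree above $d_v$. Pairing the half-edges of $v$ one at a time takes at least $d_v/2$ pairings. So $v$ is a peak with probability at most $\exp(-d_vH/2L)$. Put $k_1=N^{(\gamma-2)/(\gamma-1)+2\eta}$.

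- If $k_1\le d_v<K$, then $H\ge K$, so $d_vH/L\ge cN^\eta$.
- If $k^*<k<k_1$, the number of nodes of degree above $k$ is binomial. Its mean is of order $Nk^{1-\gamma}$, which exceeds a positive power of $N$. By Chernoff's bound, w.h.p. all these numbers are at least half their means. Then $d_vH/L\ge cd_v^{3-\gamma}\ge c\ln^2N$ whenever $k^*<d_v<k_1$.

A union bound over $v$ proves the claim.

W.h.p., then, the number of nodes outside the basin of the top node is $Z=\sum_{d_v\le k^*}X_v$. Lemma 4(a) and Eq. (10) give $\mathrm E'Z=(1-G+o(1))N$. By Theorem 3, $\sum_s s^2R(s)<\infty$, so the last term in Lemma 4(b) is at most $N^{1+o(1)}$. Chebyshev's inequality gives $Z/N\to1-G$. It remains to estimate the second largest basin; the upper bound below also shows that the basin of the top node is the largest.

Put $\beta=(\gamma-1)/(3-\gamma)$ and $p=\lceil\ln N\rceil$. Theorem 3 gives $\sum_ss^pR(s)\le p^{p(\beta+\eta)}$ for large $N$. By Lemma 4(a) and Markov's inequality, the probability that a peak of degree at most $k^*$ has a basin larger than $p^{\beta+2\eta}$ is at most $2Np^{-p\eta}+o(1)\to0$.

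For the lower bound, take $k=\lfloor(\ln N)^{1/(3-\gamma)-\eta}\rfloor$, so that $f_k^k=N^{-o(1)}$. By Lemma 4(a,b), w.h.p. the basins with a peak of degree $k$ contain at least $\frac12N\mathcal P(k)f_k^kk\mu_k$ nodes in total. By Markov's inequality, w.h.p. there are at most $k^\eta N\mathcal P(k)f_k^k$ of them. By Lemma 3, one of them has size at least $ck^{\gamma-1-2\eta}$. Letting $\eta\to0$ proves part (i).

#### 2. The critical window

Take $l=\lfloor N^{1/2-\eta}\rfloor$ and $\tau=|\lambda|+1$, and write $\delta=\delta(\lambda)$. Since $0<\theta<1$,

$$N^{\delta-1/2-\eta-o(1)}\le V(l)\le N^{\delta-1/2+o(1)} .$$

In this range $\mathcal P(k)\asymp k^{-3}$. Lemmas 2 and 4(a), with Eq. (13), give

$$\mathrm E'\sum_{d_v\le l}X_v^2\le CN\sum_{k\le l}\frac{V(k)^2}{k}\le CNV(l)^2 .\tag{15}$$

So w.h.p. every basin whose peak has degree at most $l$ has size at most $N^{\delta+o(1)}$. All other basins together contain at most $Y$ nodes, and $\mathrm E'Y\le CNV(l)/l\le N^{\delta+\eta+o(1)}$. This gives the upper bound on $S$.

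For the lower bound, take $I=[l/2,l]$ in Lemma 4(b). Then $\mathrm E'Z\asymp NV(l)/l$. By (15), the last term in Lemma 4(b), divided by $(\mathrm E'Z)^2$, is $O(n^2l^2/N)=o(1)$. Hence $Z\ge cNV(l)/l$ w.h.p.

W.h.p. at most $CN/l^2$ nodes have degree in $I$. One of them must therefore have

$$T_v\ge c\,lV(l)\ge N^{\delta-2\eta-o(1)} .$$

Letting $\eta\to0$ proves part (ii).

#### 3. The fragmented phase, $\gamma>3$

Put $k_N=N^{1/(\gamma-1)}$, fix a small $\eta>0$, and take $l=k_N/\eta$. The expected number of nodes of degree above $\eta k_N$ is bounded. Expanding the square, and using Lemma 4(a) with $p=1,2$ together with Lemma 1, we get

$$\mathrm E'\sum_{\eta k_N<d_v\le l}(X_v-\mu_\infty d_v)^2=o(k_N^2).$$

For an integer $p\ge2\gamma$, the same lemmas give

$$\mathrm E'\sum_{d_v\le\eta k_N}X_v^p\le C\eta^{p+1-\gamma}k_N^p .$$

Thus, except with probability $O(\eta)+o(1)$, all nodes with $d_v\le\eta k_N$ have $T_v\le\sqrt\eta\,k_N$.

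The ratio $K/k_N$ has a Fréchet limit. It therefore lies in $[\eta^{1/4},1/\eta]$ with a limiting probability that tends to 1 as $\eta\to0$. On these events, $S=\max_vT_v=\mu_\infty K+o(k_N)$. This proves part (iii). ∎

## V. Summary and Discussion

We have proved that the giant basin appears exactly for $\gamma<3$, and that its onset is of infinite order. At the threshold, the largest basin is polynomially larger than the maximal degree but still a vanishing fraction of the network. The constant $G$ is also the limiting probability that a greedy search from a random node finds the top hub. This probability is always below 1.

The crossover takes place in a window of width $1/\ln N$. The CKB estimate $\gamma_c\approx2.8$ corresponds to $\lambda\approx2.3$ even at $N=10^5$, so it lies inside this window.

Several features have counterparts in the study of connected components. Climbing through layers of increasing degree is the standard way to reach the core of a network with $\gamma<3$ [8]. Janson [9] proved that the largest component of a subcritical power-law network is a constant multiple of the maximal degree. Theorem 1(iii) is an analogue for basins that holds whether or not the network percolates. Infinite-order transitions are known in growing networks [10]. So are parameter-dependent exponents for the largest subcritical component, in models of preferential attachment type [11]. Here both effects occur in a static, uncorrelated network.

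Our results in Eqs. (2) and (3) concern exponents, and the prefactors remain open. So does the extension to networks without multiple links when $\gamma\le3$.

## Appendix A: Estimates on the Tree

### 1. Proof of Lemma 1

Let $c_j=\prod_{i<j}(1+2iq_i)$. These numbers increase to a finite limit $c_\infty$. Fix $k$ and $t=1/(c_\infty k)$. We show by induction on $j\le k$ that $\mathrm E_je^{tT}\le e^{c_jjt}$.

Given that a link leads to degree $i<j$, the variable $\xi_j$ is stochastically smaller than $T$ under $\Pr_i$. Since $e^x-1\le2x$ on $[0,1]$,

$$h_j(e^t)\le\sum_{i<j}2q_ic_i\,it=(c_j-1)t .$$

Hence $\mathrm E_je^{tT}=e^t[1+h_j(e^t)]^j\le e^{c_jjt}$, which completes the induction.

Taking $j=k$ gives $\mathrm E_ke^{T/(c_\infty k)}\le e$. This implies the moment bounds and shows that $\mu_k$ is bounded. Dominated convergence in Eq. (8) gives Eq. (12). Finally, $\nu_k\le C\sum_{j<k}j^2q_j=o(k)$, because $\sum_j jq_j<\infty$. So the variance of $T$ is $o(k^2)$. ∎

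### 2. Proof of Lemma 2

Put $b=ak^\epsilon$, $u=j/k$ and $r_k=|\epsilon|+k^{-\theta_0}$. Both $b$ and $u^\epsilon$ are bounded above and below. We have $q_j=aj^{\epsilon-2}[1+O(|\epsilon|)]$, and both $-\ln f_k$ and $-\ln f_{k-1}$ equal $(b/k)[1+O(|\epsilon|+1/k)]$. Hence, for $m<j<k$,

$$M_{jk}=\frac bj\,e^{-bu}\Big[1+O\Big(|\epsilon|(1+|\ln u|)+\frac1j\Big)\Big].$$

Both $V(j)/V(k)$ and $u^{\theta(b)}$ are at most $u^{\theta_0}$, and their logarithms differ by $O(|\epsilon|\ln^2u)$. Thus $\omega_j=M_{jk}V(j)/V(k)$ satisfies

$$\omega_j=\frac1k\,b\,u^{\theta(b)-1}e^{-bu}+O\Big(\frac{u^{\theta_0}}{j}\Big[|\epsilon|(1+\ln^2u)+\frac1j\Big]\Big).$$

The main terms form a Riemann sum for the integral in Eq. (1). The integrand is decreasing, so the error is $O(k^{-\theta_0})$. The remainders sum to $O(r_k)$. Consequently, for large $k$ and small $|\epsilon|$,

$$\Big|\sum_{m<j<k}\omega_j-1\Big|\le C_1r_k,\qquad \sum_{m<j\le k/2}\omega_j\ge c_1 .\tag{A1}$$

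*First moment.* By Eq. (8), $y_k=\mu_k/V(k)$ obeys

$$y_k=\sum_{m<j<k}\omega_jy_j+s_k,\qquad 0\le s_k\le1/V(k)\le r_k .$$

The function $\psi(k)=|\epsilon|\ln k-k^{-\theta_0}$ is increasing and satisfies $|\psi|\le\tau+1$. Also $\psi(k)-\psi(j)\ge c_2r_k$ for $j\le k/2$.

Put $\Lambda=2(C_1+1)/(c_1c_2)$. Choose $k_0$ large and $|\epsilon|$ small enough that (A1) holds and $\Lambda c_2r_k\le1$ for $k\ge k_0$. For these $k$,

$$\begin{aligned}
\sum_j\omega_je^{-\Lambda[\psi(k)-\psi(j)]}&\le1+C_1r_k-\tfrac12c_1c_2\Lambda r_k=1-r_k,\\
\sum_j\omega_je^{\Lambda[\psi(k)-\psi(j)]}&\ge1-C_1r_k+c_1c_2\Lambda r_k\ge1 .
\end{aligned}$$

For $m<k\le k_0$, the numbers $y_k$ are positive and continuous in $\epsilon$. We can thus choose $C\ge e^{\Lambda(\tau+1)}$ so that

$$C^{-1}e^{-\Lambda\psi(k)}\le y_k\le Ce^{\Lambda\psi(k)}$$

holds for these $k$. The two inequalities above extend it to all $k$ in the range by induction. Hence $\mu_k\asymp V(k)$.

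*Second moment.* Eq. (8) now gives $\nu_k\le CkV(k)^2+\sum_jM_{jk}\nu_j$. Suppose $\nu_j\le C_2jV(j)^2$ for $j<k$. By (A1), for large $k$ and small $|\epsilon|$,

$$\sum_jM_{jk}\nu_j\le C_2kV(k)^2\sum_j\omega_j\frac jk\le C_2kV(k)^2\Big(1-\frac{c_1}4\Big).$$

The induction closes if $C_2$ is large. Therefore $\mathrm E_kT^2\le(1+k\mu_k)^2+k\nu_k\le Ck^2V(k)^2$.

*Probability of reaching degree $l$.* In Eq. (9), $\pi_j\asymp V(j)/j^2$ and $1-f_{l-1}^{j-1}\asymp j/l$ for $m<j<l$. By (13), these terms sum to a quantity of order $V(l)/l$ for large $l$. The other terms are $O(1/l)$. ∎

### 3. Proof of Lemma 3

Put $g=\gamma-2\in(0,1)$, so that $\bar f_k\asymp k^{-g}$ and $q_j\asymp j^{-1-g}$. Note that $g(1+r-g)-r=(1-g)(g-r)$.

Take $0\le r<g$. For $m<j\le k^g$ we have $M_{jk}\ge cj^{-g}$. If $\mu_j\ge c_0j^r$ for $m<j<k$, then for large $k$ Eq. (8) gives

$$\mu_k\ge cc_0k^{g(1+r-g)}\ge c_0k^r .$$

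Choosing $c_0$ to cover the small degrees proves the first claim.

Now take $r=g+\eta$, and suppose $0<t\le1$ and $C_0tk^r\le\bar f_k/2$, with $C_0\ge1$. We show by induction on $i\le k$ that $h_i=h_i(e^t)\le C_0ti^r$. For $j<i$, the induction hypothesis gives $f_i+h_j\le1-\bar f_i/2$. Hence

$$w_{ji}(h_j)\le1,\qquad w_{ji}(h_j)-w_{ji}(0)\le4jh_je^{-j\bar f_i/2}.$$

By Eq. (6),

$$h_i\le2t+CC_0t\sum_jj^{r-g}e^{-j\bar f_i/2}\le2t+C'C_0t\,i^{g(1+r-g)} .$$

This is at most $C_0ti^r$ once $i$ exceeds a threshold that does not depend on $C_0$. A large $C_0$ covers the smaller $i$, since each $h_i(z)$ is a polynomial vanishing at $z=1$. The condition on $t$ holds for $t=ck^{-r-g}$, and then $h_j\le\bar f_j/2$ for all $j\le k$. ∎

## Appendix B: From the Tree to the Finite Network

We prove Lemma 4.

### 1. The degree sequence

Fix $0<\sigma<1/2$. In Setting I take $\sigma>1/2-\eta$, and in Setting II take $\sigma<(\gamma-2)/(\gamma-1)$. Let $H_t=\sum_vd_v1\{d_v\le t\}$, and define

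$$\mathcal E=\Big\{\sup_{t\le\infty}|H_t-N\langle k\rangle f_t|\le N^{1-\sigma}\Big\}.$$

We can choose $r\in(1,2)$ with $1/r<1-\sigma$ and $\langle k^r\rangle$ bounded. Symmetrize the sums with random signs, order the nodes by degree, and apply Doob's $L^2$ inequality. This gives

$$\mathrm E\sup_t|H_t-N\langle k\rangle f_t|\le4\,\mathrm E\Big(\sum_vd_v^2\Big)^{1/2}\le4(N\langle k^r\rangle)^{1/r}=o(N^{1-\sigma}).$$

Hence $\Pr(\mathcal E)\to1$.

Fix $\sigma'<\sigma$. Prescribing some degrees, of total $O(N^{\sigma'})$, changes all the $H_t$ by at most a variable of mean $O(N^{\sigma'})$. So $\Pr(\mathcal E)\to1$ also under such conditioning, uniformly.

### 2. Patterns

A *pattern* $\Pi$ is a forest of one or two rooted trees, with the following data:

- a degree $k_u$ for each node, strictly increasing toward the root;
- the numbers of the two half-edges used by each link;
- for each root, whether or not it is marked.

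An *occurrence* is an embedding in the network that respects degrees and half-edge numbers, in which every non-root steps along its link toward the root and every marked root is a peak.

Once the links are present, these requirements concern only the unused half-edges $x$ at non-roots and marked roots. Each such *constrained* half-edge must lead to a degree at most $t(x)$, for a threshold $t(x)\ge m$ determined by the pattern. If $\Pi$ has $e$ links, define its weight

$$W(\Pi)=\langle k\rangle^{-e}\prod_u\mathcal P(k_u)\prod_xf_{t(x)} .$$

In the branching tree, a link ends at a given half-edge of a node of degree $k$ with probability $q_k/k=\mathcal P(k)/\langle k\rangle$. So for a connected pattern, $W(\Pi)$ is the probability that $\Pi$ occurs in the branching tree with any one prescribed node of $\Pi$ at the root.

Let $D$ be the total degree of the non-roots and marked roots, and let $\ell\in\{1,2\}$ be the number of trees. We claim that, uniformly for $D\le N^{\sigma'}$,

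$$\mathrm E'[\text{number of occurrences}]\le(1+o(1))\,N^\ell\,W(\Pi),\tag{B1}$$

with asymptotic equality if the root degrees are also at most $N^{\sigma'}$.

There are $(1+o(1))N^{e+\ell}$ ways to place the nodes. Their degrees match with probability $\prod_u\mathcal P(k_u)$. Given degrees in $\mathcal E$, the links are present with probability

$$\prod_{i=1}^e(L-2i+1)^{-1}=(1+o(1))(N\langle k\rangle)^{-e}.$$

Now pair the constrained half-edges one at a time. At every stage only $O(D)$ half-edges have been used. With $\rho=N^{-\sigma}$, the partner of $x$ meets the requirement of $x$ with probability $f_{t(x)}+O(\rho)$. It is itself constrained with probability $O(\rho)$.

Requiring every partner to be admissible and unconstrained gives the lower bound $\prod_x(f_{t(x)}-C\rho)$ for the probability that all requirements hold.

For the upper bound, let $B(A)=\prod_{x\in A}(1+C'\rho)f_{t(x)}$. We show by induction that $B(A)$ bounds the conditional probability of success when $A$ is the set of unpaired constrained half-edges. Pairing $x\in A$ bounds this probability by

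$$(f_{t(x)}+C\rho)\,B(A\setminus\{x\})+C\rho\max_{x'}B(A\setminus\{x,x'\}).$$

This is at most $B(A)$ for large $C'$, since every $f_{t(x)}\ge q_m$.

Because $D\rho\to0$, both bounds equal $(1+o(1))\prod_xf_{t(x)}$. This proves (B1). The equality statement follows from the conditional estimate of $\Pr(\mathcal E)$ above.

### 3. Long ascents

In Setting I, $J=\sum_{k\le N}k^2\mathcal P(k)=O(\ln N)$. Since $L\ge N$, the expected number of paths with $n$ links and strictly increasing degrees at most $N$ is bounded by

$$N\,2^nJ^{n+1}/(n+1)!\to0 .$$

As $K\le N$ w.h.p., all ascents have fewer than $n$ steps w.h.p.

On the tree, nodes more than $n$ steps from the root contribute at most $k\sum_{i>n}J^i/i!=o(1)$ to $\mathrm E_kT$, uniformly in $k\le N$. In Setting II, an ascent ending at degree at most $l$ has fewer than $l<n$ steps.

### 4. Moments

The power $X_v^p$ counts $p$-tuples of nodes whose ascents reach $v$. The union of these ascents, cut at $v$, is an occurrence of a unique connected pattern with $p$ distinguished nodes, not necessarily distinct. Its root is marked in Setting II. It has $D\le(pn+1)l\le N^{\sigma'}$ for a suitable $\sigma'<\sigma$.

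The weights of these patterns sum to $\mathcal P(k)\mathrm E_kX^p$, with ascents restricted to at most $n$ steps. This restriction can only reduce the sum, and it is negligible for $p=1$. So (B1) gives part (a). The statement for $\chi_v$ follows from the pattern consisting of one marked node.

The square $Z^2$ counts ordered pairs of ascent paths. Node-disjoint pairs are occurrences of patterns with two trees, whose weights factorize. By (B1) they contribute at most $(1+o(1))(\mathrm E'Z)^2$.

In Setting I, suppose two paths share a node $v$. Then $d_v\le l$, and both starting nodes are counted by $X_v$. Given $v$, each path has at most $n+1$ possible endpoints. In Setting II, two paths that meet end at the same peak. In both settings, the intersecting pairs number at most $(n+1)^2\sum_{d_v\le l}X_v^2$. This proves part (b).

Finally, $Y$ counts occurrences of path patterns whose unmarked root is their only node of degree at least $l$. These have $D\le nl$. Placing the starting node at the root of the branching tree shows that their weights sum to at most $U(l)$. The upper bound (B1) does not restrict the degree of an unmarked root, so it gives part (c). ∎
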